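\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\abs}[1]{\left\vert{#1}\right\vert}
\newcommand{\norm}[1]{\left\Vert{#1}\right\Vert}
\newcommand{\avg}[1]{\langle{#1}\rangle}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}\nolimits}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\title{Prescribed collision times for piecewise linear solutions of the
  linearly forced Burgers equation and for Degasperis--Procesi shockpeakons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  A piecewise linear solution of the linearly forced inviscid Burgers
  equation consists of $n$ solitons which merge when they collide.
  We follow the entropy solution through all collisions and show that the
  $n-1$ collision times are free coordinates: for given initial positions,
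  shock strengths and total mass, every vector of positive times is produced
  by exactly one choice of masses.
  We also determine all collision histories that can arise from continuous
  data with nonzero masses. The only obstruction is that three adjacent
  shockless solitons cannot meet.
  The existence statement and the classification of finite collision times
  are then proved for peakons and shockpeakons of the Degasperis--Procesi
  equation.
\end{abstract}

\section{Introduction}

We are concerned with collisions between the breakpoints of the piecewise
linear solutions
\begin{equation}
  \label{eq:linear}
  u(x,t)=\sum_{k=1}^n \Bigl( m_k(t)\abs{x-x_k(t)}-s_k(t)\sgn\bigl(x-x_k(t)\bigr) \Bigr)
\end{equation}
of the linearly forced inviscid Burgers equation
\begin{equation}
  \label{eq:B}
  u_t+\tfrac12(u^2)_x=M^2x-M(M_++S).
\end{equation}
Here $M=\sum m_k$ and $M_++S=\sum(m_kx_k+s_k)$ are constants of motion.
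Each term in \eqref{eq:linear} is viewed as a particle with position $x_k$,
mass $m_k$ and shock strength $s_k\ge0$.
Lundmark and Szmigielski \cite{LS} derived the ODEs for these quantities and
solved them explicitly up to the first collision.
They proved that continuous solutions have no triple collisions, exhibited a
triple collision for initial data with a shock, and continued some examples
past a collision.

They intended \eqref{eq:B} as a model for the Degasperis--Procesi (DP)
equation \cite{DP}, whose weak form is
\begin{equation}
  \label{eq:DP}
  u_t+\tfrac12(u^2)_x=-P_x,\qquad P=\tfrac34\,e^{-\abs{x}}*u^2 .
\end{equation}
Its entropy solutions were constructed by Coclite and Karlsen \cite{CK}, and
the counterpart of \eqref{eq:linear} is Lundmark's \emph{shockpeakon} ansatz
\cite{L},
\begin{equation}
  \label{eq:shockpeakon}
  u(x,t)=\sum_{k=1}^n \Bigl( m_k(t)-s_k(t)\sgn\bigl(x-x_k(t)\bigr) \Bigr) e^{-\abs{x-x_k(t)}} .
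\end{equation}
Szmigielski and Zhou \cite{SZ1,SZ2} showed that peakons ($s_k=0$, $m_k\neq0$)
meet only in pairs at the first collision time, and that each colliding pair
creates a shock.
Recently Luo, Ye and Yin \cite{LYY} characterized the smooth data for which
a DP wave breaks.
These results concern the first singularity.

Our question is what the entire sequence of collisions can look like.
It is recorded by the times $T_1,\dots,T_{n-1}$, where $T_j$ is the moment
when the particles $j$ and $j+1$ meet.
For \eqref{eq:B} we prove that the initial positions, shock strengths and
total mass may be fixed at will, and that each $T\in(0,\infty)^{n-1}$ is then
attained by \emph{exactly one} choice of masses
(Theorem~\ref{thm:main}).
We also find all $T$ that arise from continuous data with nonzero masses
(Theorem~\ref{thm:class}).
For the DP equation we prove existence for arbitrary positions, strengths and
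total mass, and the same classification of finite $T$
(Theorem~\ref{thm:DP}).
One consequence, for both equations, is that the largest multiplicity of a
collision that can develop from $n$ shockless solitons with nonzero masses is
exactly $\lfloor(3n+2)/4\rfloor$.
Uniqueness of the masses in the DP case remains open.

The forward problem for the Burgers equation has been understood since
Hopf \cite{Hopf}, and Farjoun and Seibold \cite{FS} have built an exact
numerical method on merging shock particles; no novelty is claimed for the
mere continuation of \eqref{eq:linear}.
The inverse problem usually studied asks for the data that lead to a given
final profile, and in general it has infinitely many solutions \cite{CP,EZ}.
We have not found the inverse problem for collision times in the literature.

Section~\ref{sec:beyond} treats both equations together and shows that the
collision times are well defined and continuous.
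Section~\ref{sec:burgers} solves the inverse problem for \eqref{eq:B}.
Section~\ref{sec:DP} passes to the DP equation by a high-frequency limit and
a degree argument, and ends with two examples.

\section{Solutions beyond the first collision}
\label{sec:beyond}

Let $f$ be the right-hand side of \eqref{eq:B} or \eqref{eq:DP}, and put
$\kappa=0$ in the first case and $\kappa=1$ in the second.
Then $u_{xx}=\kappa u$ between the particles, while at $x_k$ the jumps of $u$
and $u_x$ are $-2s_k$ and $\pm2m_k$.
Write $\avg{\cdot}_k$ for the mean of the one-sided limits at $x_k$.
By \cite{LS,L}, as long as $x_1<\dots<x_n$ the ansatz is a weak solution
exactly when
\begin{equation}
  \label{eq:ODE}
  \dot x_k=\avg{u}_k,\qquad
  \dot m_k=-2m_k\avg{u_x}_k+2\kappa s_k\avg{u}_k,\qquad
  \dot s_k=-s_k\avg{u_x}_k,
\end{equation}
and it is an entropy solution if all $s_k\ge0$.
Our initial data always have $n\ge2$, $x_1<\dots<x_n$ and $s_k\ge0$.
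Zero masses are allowed unless explicitly excluded.

Particles that have collided keep their labels and move together.
A maximal group of coinciding particles is called a \emph{site}, and $s_k(t)$
denotes the shock strength of the site containing particle $k$.
The interval $(x_j,x_{j+1})$ is \emph{gap} $j$, where $x_0=-\infty$ and
$x_{n+1}=\infty$.
While an inner gap is open, its length $l_j=x_{j+1}-x_j$ satisfies
\begin{equation}
  \label{eq:length}
  \dot l_j=u(x_{j+1}-)-u(x_j+)-s_j-s_{j+1}.
\end{equation}

\begin{theorem}
  \label{thm:global}
  For either equation, any initial data give a global entropy solution which
  is governed by \eqref{eq:ODE} between finitely many collision times.
  At such a time, each group of colliding sites is replaced by one site with
  strictly positive shock strength.
  For each $t_*<\infty$ there are a bounded interval $W$ and a constant $C$,
  locally uniform in the data, such that for $t\le t_*$ the particles stay in
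  $W$ at distance at least $1$ from its ends, and on $W$
  \begin{equation}
    \label{eq:bounds}
    \abs{u}\le C,\qquad u_x\le C \text{ as a distribution},\qquad
    \abs{u_{xx}}\le C \text{ in the gaps},
  \end{equation}
  and $\abs{f}+\abs{f_x}\le C$.
\end{theorem}

\begin{proof}
  We first prove the bounds for as long as the solution has been constructed.
  Since $s_k\ge0$, a backward characteristic that starts in a gap stays in
  that gap, and along it $\frac{d}{dt}u=f$ and $\frac{d}{dt}u_x=f_x-u_x^2$.

  For \eqref{eq:B} we have $f_x=M^2$, so $u_x$ is bounded above.
  Outside $[x_1,x_n]$ the solution equals $\mp(Mx-M_+-S)$.
  Hence $\abs{u}\le C(1+\abs{x_1}+\abs{x_n})$ on $[x_1,x_n]$, and Gronwall's
  inequality bounds the positions.

  For \eqref{eq:DP} we use the functional $E=\norm{u}_2^2-3\int uv\,dx$, where
  $v=(4-\partial_x^2)^{-1}u$, familiar from \cite{CK,LY}.
  Plancherel's formula gives $\frac14\norm{u}_2^2\le E\le\norm{u}_2^2$.
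  From $P-P_{xx}=\frac32u^2$ we get $v_t=-\frac13P_x$.
  Since $\frac{d}{dt}\norm{u}_2^2=-\frac43\sum s^3-2\int uP_x\,dx$, with the
  sum taken over the sites, $\dot E=-\frac43\sum s^3$.
  Thus, with $u_0=u(\cdot,0)$,
  \begin{equation}
    \label{eq:L2}
    \norm{u}_2\le2\norm{u_0}_2,\qquad\text{and}\quad
    \norm{u}_2\ge\tfrac12\norm{u_0}_2 \text{ until a shock is present.}
  \end{equation}
  Let $B$ be the supremum of $\abs{u}$ up to a given time, and $K_0\ge0$ the
  supremum of the initial slopes.
  Both $\abs{f}$ and $\abs{f_x}=\abs{\frac32u^2-P}$ are at most $\frac32B^2$,
  so $u_x\le K=\max(K_0,2B)$.
  A function with $u_x\le K$ satisfies $\norm{u}_\infty^3\le3K\norm{u}_2^2$,
  as one sees by integrating $u^2$ on one side of a given point.
  Therefore $B^3\le12K\norm{u_0}_2^2$, and
  \begin{equation}
    \label{eq:sup}
    \norm{u(\cdot,t)}_\infty\le C_0\bigl(K_0+\norm{u_0}_2\bigr)
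  \end{equation}
  with an absolute constant $C_0$. This proves the bounds.

  Suppose that a solution of \eqref{eq:ODE} ceases to exist at $t_1<\infty$.
  The positions are Lipschitz, so they have limits, and the PDE shows that $u$
  has a weak limit.
  In a gap whose length does not tend to zero, $u$ is a bounded solution of
  $u_{xx}=\kappa u$, so its two coefficients converge.
  Hence $u$ converges almost everywhere to a profile of the same form, with
  nonnegative strengths by \eqref{eq:bounds}.
  Some gap must close, since otherwise the solution of \eqref{eq:ODE} would
  continue. We restart with fewer sites, which can happen at most $n-1$ times.

  Finally, let $x_p<x_q$ be the outermost sites of a colliding group, and put
  $L=x_q-x_p$ and $D=u(x_p-)-u(x_q+)$.
  Then $2(s_p+s_q)\le D+CL$ by \eqref{eq:bounds}, and
  \begin{equation*}
    \dot L=-D+s_p+s_q,\qquad
    \dot D=f(x_p)-f(x_q)-s_pu_x(x_p-)-s_qu_x(x_q+).
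  \end{equation*}
  The two slopes belong to gaps that remain open at $t_1$, so they are
  bounded. Thus $|\dot L|+|\dot D|\le C'(L+\abs{D})$, and $L+\abs{D}$ cannot
  tend to zero. The new strength $D(t_1)/2$ is therefore positive.
\end{proof}

It follows from this and \eqref{eq:ODE} that every site is either a
\emph{kink}, meaning a single particle with $s_k\equiv0$, or a \emph{shock},
with $s>0$.
The \emph{collision time} $T_j\in(0,\infty]$ is the time when gap $j$ closes.
We set $T_0=T_n=\infty$.
The next theorem extends the exclusion of triple collisions in \cite{LS,SZ2}
to all later times. It applies even if other sites take part in the same
collision.

\begin{theorem}
  \label{thm:three}
  For either equation, suppose that $s_{k-1}(0)=s_k(0)=s_{k+1}(0)=0$ and
  \begin{equation}
    \label{eq:forbidden}
    T_{k-2}\ge T_{k-1}=T_k\le T_{k+1},\qquad T_k<\infty,
  \end{equation}
  where $2\le k\le n-1$. Then $m_k(0)=0$.
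\end{theorem}

\begin{proof}
  The three particles are kinks until $T=T_k$, so they satisfy $\ddot x=f(x,t)$.
  Hence $|\ddot l|\le Cl$ for $l=l_{k-1}$ and $l=l_k$.
  The zero of $l$ at $T$ is then simple, and $\dot l/l=-(T-t)^{-1}+O(T-t)$.
  This quotient is the mean of $u_x$ over the gap. As $u_{xx}$ is bounded,
  $u_x=-(T-t)^{-1}+O(T-t)$ throughout both gaps, and so $m_k\to0$.
  But $\dot m_k=-2m_k\avg{u_x}_k$ makes $\abs{m_k}$ nondecreasing near $T$.
  Thus $m_k$ vanishes near $T$, and by the same linear equation it vanishes on
  $[0,T)$.
\end{proof}

\begin{theorem}
  \label{thm:cont}
  For either equation, the collision times depend continuously on the data,
  as elements of $(0,\infty]$.
  More generally, let $u$ be a solution of either kind, and let $u^\nu$ be
  $n$-particle solutions, possibly rescaled, for which $W$ and
  \eqref{eq:bounds} can be chosen uniformly on bounded time intervals.
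  If the initial positions converge to those of $u$, and
  $u^\nu(\cdot,t)\to u(\cdot,t)$ in $L^1_{\mathrm{loc}}$ for each $t$, then
  $T_j^\nu\to T_j$.
\end{theorem}

\begin{proof}
  Two entropy solutions with right-hand sides $f$ and $\tilde f$ satisfy
  Kruzhkov's inequality \cite{K},
  \begin{equation}
    \label{eq:kruzhkov}
    \partial_t\abs{u-\tilde u}
    +\partial_x\bigl(\tfrac12(u+\tilde u)\abs{u-\tilde u}\bigr)\le|f-\tilde f|.
  \end{equation}
  For \eqref{eq:B}, integrate this over an interval whose ends move inwards
  faster than $\abs{u}$ and $\abs{\tilde u}$.
  For \eqref{eq:DP}, integrate over $\R$ and use
  $\|f-\tilde f\|_1\le\frac32\norm{u^2-\tilde u^2}_1$.
  In both cases convergence of the data implies convergence in
  $L^1_{\mathrm{loc}}$, so it suffices to prove the general statement.

  The positions converge by the usual argument for generalized
  characteristics \cite{D}. For $0<\eta<1$,
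  \begin{equation*}
    \dot x_k^\nu\le u^\nu(x_k^\nu-)
    \le\frac1\eta\int_{x_k^\nu-\eta}^{x_k^\nu}u^\nu\,dx+C\eta,
  \end{equation*}
  and there is a similar lower bound.
  Any locally uniform subsequential limit $z$ of $x_k^\nu$ therefore satisfies
  $u(z+)\le\dot z\le u(z-)$ almost everywhere, as does $x_k$.
  By \eqref{eq:bounds}, $\frac{d}{dt}\abs{z-x_k}\le C\abs{z-x_k}$, so $z=x_k$.
  In particular $\liminf T_j^\nu\ge T_j$.

  Suppose that along a subsequence $T_i^\nu\to T_i'$ for all $i$, with
  $T_j'>T_j$. Choose a compact interval $J\subset(T_j,T_j')$ of positive length
  that contains none of the numbers $T_i$, $T_i'$.
  Let $p,\dots,q$ be the site of $u$ containing particle $j$ during $J$, and
  $s>0$ its strength.
  The gaps $p-1$ and $q$ have lengths bounded below, so by \eqref{eq:bounds}
  the $L^1$ convergence in them implies convergence of the boundary values:
  \begin{equation*}
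    D^\nu:=u^\nu(x_p^\nu-)-u^\nu(x_q^\nu+)\to2s .
  \end{equation*}
  For large $\nu$, the set $O$ of gaps among $p,\dots,q-1$ that are open for
  $u^\nu$ is constant on $J$ and contains $j$.
  Each site of $u^\nu$ in $[x_p^\nu,x_q^\nu]$ borders a gap in $O$.
  Put $D_i^\nu=u^\nu(x_i^\nu+)-u^\nu(x_{i+1}^\nu-)\ge-Cl_i^\nu$.
  By \eqref{eq:length},
  \begin{equation*}
    D^\nu\le\sum_{i\in O}\bigl(D_i^\nu+2s_i^\nu+2s_{i+1}^\nu\bigr)
    \le\sum_{i\in O}\bigl(-2\dot l_i^\nu+Cl_i^\nu\bigr).
  \end{equation*}
  These lengths tend to zero uniformly on $J$, so integration gives the
  contradiction $\int_Js\,dt\le0$.
\end{proof}

\section{Piecewise linear solutions with prescribed collision times}
\label{sec:burgers}

In this section $u$ solves \eqref{eq:B}.
Let $\alpha_j$ be the initial slope in gap $j$, so that $\alpha_0=-M$,
$\alpha_n=M$ and $m_k(0)=\frac12(\alpha_k-\alpha_{k-1})$.
For fixed $M$, choosing the masses amounts to choosing
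$\alpha_1,\dots,\alpha_{n-1}$.

\begin{theorem}
  \label{thm:main}
  Fix $x_1(0)<\dots<x_n(0)$, $s_1(0),\dots,s_n(0)\ge0$ and $M\in\R$.
  \begin{enumerate}
  \item For every $T\in(0,\infty)^{n-1}$ there is exactly one choice of initial
    masses with sum $M$ for which the collision times are $T_1,\dots,T_{n-1}$.
    The map from $T$ to the masses is a homeomorphism onto an open subset of
    the hyperplane $\sum m_k=M$.
  \item More generally, two such solutions coincide if they have the same
    $T\in(0,\infty]^{n-1}$ and the same $\alpha_j$ for each $j$ with
    $T_j=\infty$.
  \end{enumerate}
\end{theorem}

We postpone the proof and first look at the consequences.
When all $T_j$ are finite, the collisions form a planar rooted tree with $n$
leaves. A collision of $r$ sites is a node with $r$ children, and we call $r$
its \emph{multiplicity}.
The vectors $T$ that give a certain tree are obtained by assigning times to
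its nodes, increasing towards the root. They form a convex cone whose
dimension is the number of nodes.
Hence \emph{for any positions, strengths and total mass, every tree occurs,
and the masses that produce it form a cell of codimension $\sum(r-2)$}, the
sum being taken over the collisions.

Some of these masses may be zero, as Theorem~\ref{thm:three} shows.
That theorem turns out to describe the only case in which this is unavoidable.

\begin{theorem}
  \label{thm:class}
  Let $M\in\R$ and $T\in(0,\infty]^{n-1}$.
  There is a continuous initial profile \eqref{eq:linear}, with total mass $M$
  and all $m_k\ne0$, whose collision times are $T_1,\dots,T_{n-1}$, if and only
  if \eqref{eq:forbidden} holds for no $k$.
\end{theorem}

Both proofs use the following description of the dynamics. Put
\begin{equation*}
  Z(t)=\frac{\sinh Mt}{M},\qquad
  \sigma(t)=-\frac{\cosh Mt}{Z(t)},\qquad
  F_j(t)=\cosh Mt+\alpha_jZ(t),
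\end{equation*}
with $Z=t$ if $M=0$. The $F_j$ are the functions used in \cite{LS}.
We have
\begin{equation*}
  F_j=Z\,(\alpha_j-\sigma),\qquad \dot ZF_j-Z\dot F_j=1,\qquad \dot\sigma=Z^{-2},
\end{equation*}
and $\sigma$ increases from $-\infty$ to $\sigma(\infty)=-\abs{M}$.
While gap $j$ is open its slope solves $\dot a_j=M^2-a_j^2$.
Therefore $a_j=\dot F_j/F_j$ and $F_j>0$ on $[0,T_j)$, which implies
\begin{equation}
  \label{eq:lower}
  \alpha_j\ge\sigma(T_j).
\end{equation}
Integrating \eqref{eq:length} gives
\begin{equation}
  \label{eq:gh}
  l_j=F_j\bigl(l_j(0)-g_j-h_j\bigr),\qquad
  g_j=\int_0^t\frac{s_j}{F_j}\,dt,\qquad
  h_j=\int_0^t\frac{s_{j+1}}{F_j}\,dt .
\end{equation}
Thus $g_j$ and $h_j$ are the lengths of the parts of the initial gap that have
been absorbed at its left and right ends. We define $h_0$ and $g_n$ by the same
integrals.

Consider a site lying between the open gaps $i<j$.
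By \eqref{eq:ODE}, its strength $s$ keeps $s\sqrt{F_iF_j}$ constant between
collisions. Moreover
\begin{equation}
  \label{eq:Lambda}
  2Zs=\Lambda:=h_i+\sum_{i<k<j}l_k(0)+g_j ,
\end{equation}
which is the classical relation between a shock and the initial interval that
it has absorbed \cite{Hopf}.
Indeed, both sides vanish at $t=0$, and both have derivative $s/F_i+s/F_j$.
When gap $k$ closes, the drop $-a_kl_k$ across it tends to
$-\dot F_k\,(l_k(0)-g_k-h_k)$. Either $F_k=0$ and $-\dot F_k=1/Z$, or the
bracket vanishes. In both cases the limit is $(l_k(0)-g_k-h_k)/Z$, so
\eqref{eq:Lambda} persists through collisions.

We call gap $j$ \emph{focusing} if
\begin{equation}
  \label{eq:focusing}
  s_j(0)=s_{j+1}(0)=0,\qquad T_j\le\min(T_{j-1},T_{j+1}),\qquad T_j<\infty,
\end{equation}
that is, if it closes with kinks at both ends.
Then $g_j=h_j=0$, so $\alpha_j=\sigma(T_j)$.
Any other gap that closes borders a shock just before $T_j$, and by
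\eqref{eq:Lambda} the strength of this shock stays away from zero.
Since $g_j+h_j\le l_j(0)$, the function $1/F_j$ must be integrable up to $T_j$.
So for a nonfocusing gap with $T_j<\infty$,
\begin{equation}
  \label{eq:close}
  \alpha_j>\sigma(T_j),\qquad g_j(T_j)+h_j(T_j)=l_j(0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
  Necessity is Theorem~\ref{thm:three}.
  Conversely, given $T$, use \eqref{eq:focusing} with all $s_k(0)=0$ to decide
  which gaps are to be focusing. For these take $\alpha_j=\sigma(T_j)<-\abs{M}$
  and any $l_j(0)>0$. For the other inner gaps take distinct slopes
  $\alpha_j>\abs{M}$.
  Two adjacent focusing gaps would give \eqref{eq:forbidden}, so all masses are
  nonzero.

  Now define the strengths forwards in time, letting the sites merge as $T$
  dictates. Between collisions keep $s\sqrt{F_iF_j}$ constant. At a collision
  add the strengths of the colliding sites, and add $l_j(0)/(2Z(T_j))$ for each
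  focusing gap that closes there. By induction, every collision leaves a
  positive strength.
  The lengths of the nonfocusing gaps have not been used so far.
  If $T_j<\infty$, define $l_j(0)>0$ by \eqref{eq:close}.
  If $T_j=\infty$, take $l_j(0)>g_j(\infty)+h_j(\infty)$.
  This sum is finite: for large $t$ the integrands are
  $O(F_j^{-3/2}F_i^{-1/2})$, where $F_i\ge e^{-\abs{M}t}$ belongs to a
  neighbouring open gap, and $F_j\ge e^{\abs{M}t}$ (or $F_j=1+\alpha_jt$ if $M=0$).

  The lengths \eqref{eq:gh} are positive before $T_j$ and vanish at $T_j$.
  Together with the strengths they obey the same ODEs and collision rule as
  those of the solution with the chosen data, so they coincide with them.
\end{proof}

This construction is explicit, since $s/F_j$ has the antiderivative
$2sF_i/(\alpha_i-\alpha_j)$ between collisions when $\alpha_i\ne\alpha_j$.
It does not control the initial positions, however.
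When they are fixed, a collision time may depend on the slopes of gaps that
close later, and the slopes cannot be found one at a time.
We get around this by showing that the equations for the difference of two
solutions have a diagonal dominance which survives every collision.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We begin with part 2. Let $u$ and $\tilde u$ be the two solutions, write
  $\Delta$ for differences such as $\Delta g_j=g_j-\tilde g_j$, and put
  $d_j=\alpha_j-\tilde\alpha_j$.
  The solutions have the same open gaps, the same kinks and shocks, and the
  same focusing gaps at all times.
  We know that $d_j=0$ if $T_j=\infty$, which includes $j=0$ and $j=n$.

  \emph{The difference equations.}
  Use $\sigma$ as the time variable, with a prime for $d/d\sigma$.
  Put $w_j=\max(\alpha_j,\tilde\alpha_j)-\sigma$, and let $G_j$, $H_j$ be the
  functions $g_j$, $h_j$ of the solution that has the smaller slope in gap $j$
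  (either one if $d_j=0$).
  To a site between the open gaps $i<j$ we attach the vector
  \begin{equation*}
    Y=(Y^-,Y^+)=(-w_i\,\Delta h_i,\;-w_j\,\Delta g_j).
  \end{equation*}
  By \eqref{eq:gh} and \eqref{eq:Lambda}, $g_j'=\Lambda/(2(\alpha_j-\sigma))$.
  For either sign of $d_j$ this gives
  $w_j\,\Delta g_j'=\frac12\Delta\Lambda-d_jG_j'$, and likewise for $h_i$.
  Since $\Delta\Lambda=\Delta h_i+\Delta g_j$ and $w_i'=w_j'=-1$, we obtain
  \begin{equation}
    \label{eq:Y}
    Y'=AY+d_i\binom{H_i'}{0}+d_j\binom{0}{G_j'},\qquad
    A=\frac12\begin{pmatrix}-1/w_i&1/w_j\\ 1/w_i&-1/w_j\end{pmatrix}.
  \end{equation}
  The matrix $A$ has positive off-diagonal entries and zero column sums, so its
  forward propagator does not increase the $\ell^1$ norm $\norm{\cdot}$.
  At a shock, $\Lambda$ exceeds both $g_j$ and $h_i$ for $t>0$, whence
  \begin{equation}
    \label{eq:key}
    G_j'>\frac{G_j}{2w_j},\qquad H_i'>\frac{H_i}{2w_i}.
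  \end{equation}

  We claim that each site has vectors $p$, $q$ with $Y=d_ip+d_jq$ and
  \begin{equation}
    \label{eq:dominance}
    \begin{aligned}
      &\norm{p}\le H_i, &&\text{and either $p=0$ or $p^->\abs{p^+}$},\\
      &\norm{q}\le G_j, &&\text{and either $q=0$ or $q^+>\abs{q^-}$}.
    \end{aligned}
  \end{equation}
  For a kink take $p=q=0$. By symmetry it is enough to follow $q$ below.

  \emph{Between collisions.}
  Suppose that a shock exists for $\sigma_0<\sigma<\sigma_1$, where $\sigma_1$
  is the next collision time, and that the claim holds at $\sigma_0$.
  By \eqref{eq:close}, the coefficients of \eqref{eq:Y} are regular at $\sigma_1$.
  Continue $q$ by $q'=Aq+(0,G_j')$, and $p$ correspondingly.
  Then $Y=d_ip+d_jq$ and $\norm{q}\le G_j$ persist.
  The quantities $\Sigma=q^++q^-$ and $\delta=q^+-q^-$ are nonnegative at
  $\sigma_0$ and satisfy
  \begin{equation*}
    \Sigma'=G_j',\qquad
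    \delta'+\Bigl(\frac1{2w_i}+\frac1{2w_j}\Bigr)\delta
    =G_j'-\frac{\Sigma}{2w_j}+\frac{\Sigma}{2w_i}.
  \end{equation*}
  Thus $0<\Sigma\le G_j$, and by \eqref{eq:key} the last right-hand side is
  positive. Hence $\delta>0$, so the strict inequality $q^+>\abs{q^-}$ holds on
  $(\sigma_0,\sigma_1]$.

  For a shock that is present initially we have $\sigma_0=-\infty$.
  Define $p$ and $q$ by Duhamel's formula from $-\infty$. The integrals converge
  and tend to zero there, because the propagator is a contraction and $G_j$,
  $H_i$ increase from zero.
  As $t\to0$ we have $w_j=O(1/t)$ and $\Delta g_j=O(t^2)$, since the initial
  strengths agree, and similarly on the left. So $Y\to0$.
  The homogeneous solution $Y-d_ip-d_jq$ tends to zero at $-\infty$, and by
  contraction it vanishes. The argument above now applies unchanged.

  \emph{At a collision.}
  Remove the closing gaps one at a time, the focusing ones first.
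  A focusing gap has $d_j=0$ and joins sites with $Y=0$, and we give the merged
  site $p=q=0$.

  Next let $j$ be a nonfocusing gap. Give the index $1$ to the site on its left,
  between gaps $i$ and $j$, and the index $2$ to the site on its right, between
  gaps $j$ and $k$.
  By \eqref{eq:close}, $Y_1^++Y_2^-=0$.
  Gap $j$ bordered a shock, so at least one of $q_1$, $p_2$ is nonzero; we shall
  see in a moment that earlier removals do not spoil this. Hence
  \begin{equation*}
    \gamma:=q_1^++p_2^->\abs{q_1^-}+\abs{p_2^+},
  \end{equation*}
  and we can solve for $d_j$:
  \begin{equation}
    \label{eq:eliminate}
    d_j=-\bigl(p_1^+d_i+q_2^-d_k\bigr)/\gamma .
  \end{equation}
  The merged site has $Y=(Y_1^-,Y_2^+)=d_ip+d_kq$, where
  \begin{equation*}
    p=(p_1^-,0)-p_1^+\rho,\qquad q=(0,q_2^+)-q_2^-\rho,\qquad
    \rho=(q_1^-,p_2^+)/\gamma .
  \end{equation*}
  Since $\norm{\rho}<1$,
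  \begin{equation*}
    \norm{q}\le\norm{q_2}\le G_k,\qquad
    q^+-\abs{q^-}\ge q_2^+-\abs{q_2^-}.
  \end{equation*}
  So \eqref{eq:dominance} is preserved, and so is the strict alternative in it.
  This proves the claim.

  For each gap that closes, $d_j$ is thus either zero or, by
  \eqref{eq:eliminate}, a linear combination of $d_i$ and $d_k$ for gaps that
  are removed later or never. Going through the removals in reverse order we
  find that all $d_j=0$, which proves part 2.

  \emph{Existence.}
  Let $\Omega\subset\R^{n-1}$ be the set of slopes for which all $T_j$ are
  finite. It is open by Theorem~\ref{thm:cont}, and by \eqref{eq:lower} it
  contains every vector with all $\alpha_j<-\abs{M}$.
  The map $\alpha\mapsto T$ from $\Omega$ to $(0,\infty)^{n-1}$ is continuous
  and injective, hence open by invariance of domain.
  If it is also proper, its image is closed as well, and part 1 follows.

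  Let $T$ range over a compact set. The preimage is closed in $\R^{n-1}$ by
  Theorem~\ref{thm:cont}, and the slopes are bounded below by \eqref{eq:lower}.
  Let $V(t)$ be the sum of the jumps $2s$ over all sites and of the drops
  $\max(-a_jl_j,0)$ over the open inner gaps. It is continuous across
  collisions. Between them,
  \begin{equation*}
    \tfrac{d}{dt}(-a_jl_j)=-M^2l_j+a_j(s_j+s_{j+1}),\qquad
    2\dot s=-(a_i+a_j)\,s
  \end{equation*}
  for a site between gaps $i$ and $j$. Summation gives
  $\dot V\le M(s_1-s_n)\le\abs{M}V$ almost everywhere.
  The lower bound on the slopes bounds $V(0)$, so all strengths are bounded
  uniformly until the last collision.
  If $\alpha_j>0$, then gap $j$ is nonfocusing, and \eqref{eq:close} yields
  \begin{equation*}
    l_j(0)\le C\int_0^{T_j}\frac{dt}{1+\alpha_jt}.
  \end{equation*}
  This bounds $\alpha_j$ from above, so the map is proper.
\end{proof}

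\section{Shockpeakon solutions with prescribed collision times}
\label{sec:DP}

No formulas like \eqref{eq:gh} are available for \eqref{eq:shockpeakon}.
Nevertheless the collision times are just as free.

\begin{theorem}
  \label{thm:DP}
  Let $T\in(0,\infty)^{n-1}$.
  \begin{enumerate}
  \item For any $x_1(0)<\dots<x_n(0)$, $s_1(0),\dots,s_n(0)\ge0$ and $M\in\R$,
    there are initial masses with sum $M$ such that the entropy solution
    \eqref{eq:shockpeakon} of the DP equation has the collision times
    $T_1,\dots,T_{n-1}$.
  \item These times occur for some initial data with all $s_k=0$ and all
    $m_k\neq0$ if and only if \eqref{eq:forbidden} holds for no $k$.
  \end{enumerate}
\end{theorem}

Part 2 also settles which histories are possible on a bounded time interval,
since the gaps that are to stay open can be given large distinct times.

The link to Section~\ref{sec:burgers} is the following limit.
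For $M=0$ it gives a precise meaning, valid through all collisions, to the
suggestion in \cite{LS} that piecewise linear solutions should be
high-frequency limits of peakons.

\begin{theorem}
  \label{thm:limit}
  Fix $X_1<\dots<X_n$. Let $\varepsilon_\nu\searrow0$ and $m^\nu\to m$ in
  $\R^n$, with $\sum_km_k^\nu=0$.
  Let $u^\nu$ be the DP solution with initial positions $\varepsilon_\nu X_k$,
  masses $m_k^\nu$ and no shocks, and let $U$ be the solution of \eqref{eq:B}
  with $U(X,0)=-\sum m_k\abs{X-X_k}$.
  Then $U^\nu(X,t)=u^\nu(\varepsilon_\nu X,t)/\varepsilon_\nu$ converges to $U$
  in $L^1_{\mathrm{loc}}$ for each $t$, and the collision times converge.
\end{theorem}

\begin{proof}
  Write $\varepsilon=\varepsilon_\nu$. As the masses sum to zero,
  $\abs{u^\nu(x,0)}\le C\varepsilon e^{-\abs{x}}$, and
  $U^\nu(\cdot,0)\to U(\cdot,0)$ locally uniformly.
  By \eqref{eq:L2}, $\abs{f}\le\frac34\norm{u^\nu}_2^2=O(\varepsilon^2)$.
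  So $U^\nu$ is an entropy solution of the Burgers equation with the uniformly
  small forcing $f/\varepsilon=O(\varepsilon)$, and it is uniformly bounded on
  bounded time intervals.
  The solution $U$ is bounded and has zero forcing, so \eqref{eq:kruzhkov} gives
  the convergence.
  The slopes $U^\nu_X=u^\nu_x$ are uniformly bounded above by the proof of
  Theorem~\ref{thm:global}, and $U^\nu_{XX}=\varepsilon u^\nu$ in the gaps.
  Theorem~\ref{thm:cont} therefore applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DP}]
  The parameter $\omega=(x_k(0),s_k(0),M)$ ranges over a convex set.
  Using $m_1(0),\dots,m_{n-1}(0)$ as coordinates for the masses $m$, let
  $\Theta_\omega(m)\in[0,\infty)^{n-1}$ be the vector of reciprocals of the
  collision times. It is jointly continuous by Theorem~\ref{thm:cont}.
  We must solve $\Theta_\omega(m)=\theta$, where $\theta_j=1/T_j>0$.

  We shall use two facts. First, if $u(x,t)$ solves \eqref{eq:DP}, so does
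  $\mu^{-1}u(x,t/\mu)$ for $\mu>0$, and its collision times are $\mu$ times as
  large. Second, $\int u\,dx=2M$ is conserved, while
  \begin{equation}
    \label{eq:moment}
    I=\frac12\int xu\,dx=\sum_{\text{sites}}(mx-s)
    \quad\text{satisfies}\quad
    \dot I=\frac12\int\bigl(\tfrac12u^2+P\bigr)\,dx=\norm{u}_2^2 .
  \end{equation}

  \emph{The solutions $m$ are bounded when $\omega$ stays in a compact set.}
  Suppose instead that $\mu_\nu=\abs{m^\nu}\to\infty$, and rescale the
  corresponding DP solutions by $\mu_\nu$ to get $v^\nu$.
  Along a subsequence their data converge to nonzero shockless data, with
  solution $v$. The collision times $\mu_\nu T_j$ of $v^\nu$ tend to infinity,
  so $v$ has no collisions and never has a shock. By \eqref{eq:L2},
  \begin{equation}
    \label{eq:infinite}
    \int_0^\infty\norm{v}_2^2\,dt=\infty .
  \end{equation}
  At the time $t_\nu=\mu_\nu\max T_j$, on the other hand, $v^\nu$ consists of a
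  single site. Its mass is $O(1/\mu_\nu)$, and its position is $O(\mu_\nu)$
  because the bound \eqref{eq:sup} on the speeds is uniform in time.
  Thus $I(t_\nu)$ is bounded above, and \eqref{eq:moment} shows that
  $\int_0^{t_\nu}\norm{v^\nu}_2^2\,dt$ is bounded.
  By Fatou's lemma this contradicts \eqref{eq:infinite}.

  It follows that the Brouwer degree of $\Theta_\omega$ at $\theta$, on a
  sufficiently large ball, is defined and independent of $\omega$.
  We compute it at $\omega_\varepsilon=(\varepsilon X_k,0,0)$, for fixed
  $X_1<\dots<X_n$ and small $\varepsilon>0$.

  \emph{The solutions $m$ stay bounded as $\varepsilon\to0$.}
  Otherwise there are $\varepsilon_\nu\to0$ and solutions with
  $\abs{m^\nu}\to\infty$ and $m^\nu/\abs{m^\nu}\to\hat m\ne0$.
  By rescaling and Theorem~\ref{thm:limit}, the Burgers solution with
  $U(X,0)=-\sum\hat m_k\abs{X-X_k}$ has no collisions.
  Its initial slopes are nonnegative by \eqref{eq:lower}, and not all zero.
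  Hence
  \begin{equation*}
    2\sum\hat m_kX_k=U(X_n,0)-U(X_1,0)>0 .
  \end{equation*}
  For large $\nu$ the DP solution therefore has $I(0)>0$.
  After its last collision it is a single site of mass zero, so $I=-s<0$.
  This is impossible, since $I$ is nondecreasing.

  \emph{The degree.}
  Let $\Theta_0(m)$ be the vector of reciprocal collision times for
  \eqref{eq:B} with positions $X_k$, masses $-m_k$, no shocks and $M=0$.
  Theorem~\ref{thm:limit} and the continuity of $\Theta_0$ show that
  $\Theta_{\omega_\varepsilon}\to\Theta_0$ uniformly on bounded sets.
  By Theorem~\ref{thm:main}, $\theta$ has exactly one preimage $m^*$ under
  $\Theta_0$, and $\Theta_0$ is a homeomorphism near $m^*$.
  So $\Theta_0$ has degree $\pm1$ on every ball centred at $m^*$, and for each
  such ball the same is true of $\Theta_{\omega_\varepsilon}$ when
  $\varepsilon$ is small.
  Taking a ball that contains all the solutions for small $\varepsilon$, we
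  conclude that the degree is $\pm1$ for every $\omega$. This proves part 1.

  In part 2, necessity is Theorem~\ref{thm:three}.
  For sufficiency, use Theorem~\ref{thm:class} with $M=0$ to choose the $X_k$
  so that all $n$ masses $m_k^*$ are nonzero.
  Then apply the last step to a ball around $m^*$ so small that no mass
  vanishes in it.
\end{proof}

We end with two illustrations of the classification.

\begin{example}
  A triple collision does not require a shock in the initial data.
  For \eqref{eq:B} take $n=4$, $M=0$, positions $-2,-1,1,2$ and $T=(3,1,3)$.
  The middle gap is focusing, so $\alpha_2=-1$, and at $t=1$ it becomes a shock
  of strength $1$.
  With $\alpha_1=\alpha_3=\frac13$ this strength evolves as $s=4/(3+t)$, and
  \begin{equation*}
    h_1(3)=g_3(3)=\int_1^3\frac{12\,dt}{(3+t)^2}=1,
  \end{equation*}
  as \eqref{eq:close} requires. The masses are
  $\frac16,-\frac23,\frac23,-\frac16$, and by Theorem~\ref{thm:main} no other
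  masses with sum zero give these times.
  The outer kinks travel inwards with speed $\frac23$ and both reach the shock
  at the origin at $t=3$.
  By Theorem~\ref{thm:DP} there is also a DP solution with four peakons of
  nonzero masses and the same collision times. Its second collision is triple,
  although by \cite{SZ2} a first collision never is.
\end{example}

\begin{example}
  Start either equation with $n$ shockless particles of nonzero masses, and
  consider a collision of $r$ sites, of which $b$ are shocks.
  Each shock contains at least two particles, so $n\ge r+b$.
  No three consecutive sites are kinks, by Theorem~\ref{thm:three}, so
  $r\le3b+2$. Consequently
  \begin{equation*}
    r\le\Bigl\lfloor\frac{3n+2}{4}\Bigr\rfloor .
  \end{equation*}
  Let $r$ equal this bound and put $b=\lceil(r-2)/3\rceil$, so that $r+b\le n$.
  Arrange $b$ pairs and $r-b$ single particles in a row, with at most two single
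  ones in succession, and put any remaining particles to the right of them.
  Assign the time $1$ to the gaps inside the pairs, the time $2$ to the gaps
  between the $r$ groups, and the times $3,4,\dots$ to the remaining gaps.
  Then \eqref{eq:forbidden} never holds, so Theorems \ref{thm:class}
  and~\ref{thm:DP} show that the bound is attained for both equations and every
  $n\ge2$.
\end{example}

\end{document}
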